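# A Closed Formula with Guaranteed Accuracy for Gravitational Wave Spectra from Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational wave (GW) spectra in the sound shell model are currently obtained by nested numerical integration, or from fits and emulators whose accuracy is known only from samples. We derive a formula with no fitted parameters and prove bounds on its error. For exponential nucleation, the spectrum depends on the fluid profile through a single one-dimensional waveform. When this waveform is piecewise linear, the velocity spectrum is rational and the GW spectrum of a long-lived source is an elementary function. Linearized hydrodynamics falls in this class, so for weak transitions we obtain the spectrum explicitly in terms of the strength $\alpha$ and wall velocity $v_w$, with relative error $O(\alpha)$ at all frequencies. For a deflagration, hybrid or detonation of any strength, the same formula converges uniformly in frequency. The relative error is $O(N^{-2})$ with $N$ points of the profile, with a computable bound, and $O(e^{-a\sqrt M})$ for any $a<\pi/4$ with $O(M)$ integrals of the profile. A finite source lifetime adds one integral and leaves the bounds unchanged. In contrast, the five-parameter fit of Guo et al. cannot be uniformly accurate to within a factor of 1.6.

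## 1 Introduction

A first order phase transition fills the early Universe with sound, which is often its leading source of GWs. The standard semi-analytic description is the sound shell model [1,2], extended to an expanding Universe in [3] and to low frequencies in [4,5]. It leads from the fluid profile around one bubble to the GW spectrum in three steps: a Fourier transform, an average over bubble lifetimes, and a momentum convolution.

Parameter scans avoid these steps by using fit functions. The single broken power law gave way to double broken power laws [2,6,7]. Guo, Hajkarim, Sinha, White and Xiao [8] obtained better agreement with the model from a five-parameter form, tuned by Monte Carlo at each point $(\alpha,v_w)$. Later work has supplied an interpolation between asymptotic regimes [9], a neural emulator [10], numerical codes [11,12], and templates for the velocity spectrum [13] and for slowly evolving sources [14].

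The closest analytic results concern the first step. Hindmarsh [1] computed the Fourier transform of the linearized profile. Caprini et al. [13] did so for toy profiles, and expressed the asymptotes of the velocity spectrum through integrals and discontinuities of the profile. The code of [12] transforms piecewise linear profiles exactly. To our knowledge, the other two steps have been carried out only numerically, asymptotically or by fitting, and no existing formula has a proven error bound.

Our main aim is to carry out all three steps in closed form and to bound the relative error at every frequency. Our second aim is to use the result to explain the spectral breaks and slopes, and to find how accurate the fit of [8] can be.

Section 2 sets up the model. Section 3 derives the formula and its error bounds. Section 4 discusses the spectral shape and compares with the fit, and Section 5 concludes. The longer calculations are in Appendices A–C.

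## 2 General Framework for the Sound Shell Model

Let $c$ be the sound speed. Let $v(\xi)$ and $\lambda(\xi)=(T^{00}-\bar e)/\bar w$ be the self-similar velocity and energy profiles, with $\xi=r/t$. Here $\bar e$ and $\bar w$ are the mean energy density and enthalpy. Define

$$
f(\chi)=\frac{4\pi}{\chi}\int_0^\infty v\sin\chi\xi\,d\xi,\qquad
l(\chi)=\frac{4\pi}{\chi}\int_0^\infty \xi\lambda\sin\chi\xi\,d\xi,\qquad
|A|^2=\frac{f'^2+c^2l^2}{4}.
$$

For exponential nucleation with rate parameter $\beta$, the spectral density of the sound waves is [2]

$$
P_v(q)=\frac{1}{8\pi v_w^3\beta^3}\int_0^\infty dT\,e^{-T}T^6\,|A(Tq/\beta)|^2 . \tag{2.1}
$$

Suppose the sound acts between conformal times $\tau_*=1/H$ and $\tau_f$ in the radiation era. With the usual stationary velocity correlator, the GW spectrum before redshifting is [2,4]

$$
\Omega(k)=\frac{3\Gamma^2k^2}{16\pi^4}\int_0^\infty\! dq\int_{|q-k|}^{q+k}\!d\tilde q\;
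\frac{q_\perp^4}{q\tilde q}\,P_v(q)P_v(\tilde q)\sum_{\pm,\pm}F(k\pm cq\pm c\tilde q),
\qquad
F(\omega)=\Big|\int_{\tau_*}^{\tau_f}\frac{d\tau}{\tau}e^{i\omega\tau}\Big|^2. \tag{2.2}
$$

Here $\Gamma=\bar w/\bar e$, $\tilde q=|\mathbf k-\mathbf q|$, and $q_\perp$ is the component of $\mathbf q$ transverse to $\mathbf k$. The *long-lived* spectrum, which is the one fitted in [8], follows from the replacement $F(\omega)\to2\pi H\Upsilon\,\delta(\omega)$ with $\Upsilon=1-\tau_*/\tau_f$ [3]. We take these equations as the definition of the model. Redshifting to today only rescales the amplitude and the frequency.

### 2.1 Double Broken Power Law Fit

The fit of [8] is

$$
\Omega_{\rm fit}=\Omega_p\,\frac{(2+\tilde r_b^{\,\tilde b-12})\,s^9}{s^{\tilde a}+s^{\tilde b}+\tilde r_b^{\,\tilde b-12}s^{12}}, \tag{2.3}
$$

where $s$ is the frequency in units of a scale $\tilde s_0$. The five free parameters are $\Omega_p,\tilde s_0,\tilde r_b>0$ and $\tilde a,\tilde b$.

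### 2.2 Reduction to a Single Waveform

We use the classical reduction of spherical waves to one dimension. For $\xi>0$ put

$$
W(\pm\xi)=\xi v(\xi)-\int_\xi^\infty v\,d\xi'\;\pm\;c\,\xi\lambda(\xi),
\qquad \hat W(\chi)=\int_{-\infty}^\infty W e^{i\chi\xi}d\xi . \tag{2.4}
$$

The even part of $W$ is $(\xi\phi)'$, where $\phi=-\int_\xi^\infty v$. Integration by parts gives $\chi f'=4\pi\int_0^\infty(\xi\phi)'\cos\chi\xi\,d\xi$. Hence $2\pi\hat W=\chi(f'+icl)$ and $\chi^2|A|^2=\pi^2|\hat W|^2$. With $y=q/\beta$, Eq. (2.1) becomes $P_v=\pi yQ(y)/(8v_w^3\beta^3)$, where

$$
Q(y)=\frac1{y^3}\int_0^\infty dT\,e^{-T}T^4|\hat W(yT)|^2
=\frac{24}{y^3}\iint d\xi\,d\xi'\,W(\xi)W(\xi')\,{\rm Re}\,\frac1{[1-iy(\xi-\xi')]^{5}} . \tag{2.5}
$$

The moments $m_j=\int\xi^jW\,d\xi$ are

$$
m_0=0,\qquad m_1=2c\int_0^\infty\xi^2\lambda\,d\xi,\qquad m_2=\frac43\int_0^\infty\xi^3v\,d\xi>0 .
$$

Let $m_n$ be the first nonzero moment. Energy conservation gives $m_1=0$, so $n=2$. We also allow $n=1$, which occurs if the vacuum or kinetic energy is left out of $\lambda$.

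Appendix B shows that every bag-model waveform has the following property.

**(R)** $W$ has compact support and at least one jump. Away from finitely many points it is $C^2$, with $|W''|\le Cd^{-3/2}$, where $d$ is the distance to the nearest such point.

In particular, $W$ has finite total variation ${\rm TV}(W)$. Integrating by parts in (2.5) gives $y^5Q=2\iint dW\,dW\,{\rm Re}[1-iy(\xi-\xi')]^{-3}$. Let $J_a$ be the jumps of $W$. Dominated convergence then gives

$$
Q\sim\frac{(2n+4)!}{(n!)^2}m_n^2\,y^{2n-3}\quad(y\to0),\qquad
Q\sim 2\sum_aJ_a^2\;y^{-5}\quad(y\to\infty), \tag{2.6}
$$

in line with the limits found in [13]. Since $Q$ is continuous and positive,

$$
Q(y)\ge{\rm const}\times\min(y^{2n-3},y^{-5})\quad\text{for all }y>0. \tag{2.7}
$$

Now set $q,\tilde q=k(t\pm x)/2$ in (2.2), so that $q_\perp^2=k^2(t^2-1)(1-x^2)/4$. Define

$$
\begin{aligned}
\mathcal G_+(y,b)&=\int_{-1}^1(1-x^2)^2\,Q\big(y(1+bx)\big)\,Q\big(y(1-bx)\big)\,dx,\\
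\mathcal G_-(y,s)&=\int_1^\infty(t^2-1)^2\,Q\big(y(t+s)\big)\,Q\big(y(t-s)\big)\,dt .
\end{aligned}
$$

Each $F$ in (2.2) depends on only one of $t$ and $x$. With $y_0=k/2\beta$ we therefore have

$$
\Omega=\frac{3\Gamma^2y_0^8}{128\pi^2v_w^6}\int_{-\infty}^\infty (1-s^2)^2\rho(s)\,F(k-cks)\,ds,
\qquad
\rho(s)=\begin{cases}\mathcal G_+(y_0|s|,1/|s|),&|s|>1,\\ 2\,\mathcal G_-(y_0,s),&|s|<1.\end{cases} \tag{2.8}
$$

For a long-lived source only $s=1/c$ contributes, and

$$
\Omega=\frac{3c^2(1-c^2)^2}{128\pi v_w^6}\,\Gamma^2\Upsilon\,\frac H\beta\;y^7\,\mathcal G_+(y,c),\qquad y=\frac{k}{2c\beta}. \tag{2.9}
$$

## 3 New Formula

### 3.1 The Spectrum in Closed Form

Call $Q$ *admissible* if it is a real, odd, rational function that is $O(y^{-5})$ at infinity and has all its poles on the imaginary axis. For such $Q$ write $\mathcal R[\varphi]=\sum{\rm Res}\,Q(z)\varphi(z)$, where the sum runs over the poles of $Q$ only. With the principal branch of the logarithm, define

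$$
g(t)=\int_{-1}^1\frac{(1-x^2)^2}{x-t}dx=(1-t^2)^2\ln\frac{t-1}{t+1}+2t^3-\frac{10}3t .
$$

**Result 1.** *If $Q$ is admissible, then for $y>0$, $0<b<1$ and $0<|s|<1$,*

$$
\boxed{\;\mathcal G_+(y,b)=\frac{2}{by}\,\mathcal R\Big[Q(2y-z)\,g\Big(\frac{z-y}{by}\Big)\Big]\;} \tag{3.1}
$$

$$
\mathcal G_-(y,s)=\frac1y\,\mathcal R\Big[Q(z-2ys)\,(t^2-1)^2\ln\frac{1+t}{1-t}\Big],\qquad t=\frac zy-s . \tag{3.2}
$$

*Proof.* The rational function $R(u)=Q(u)Q(2y-u)$ vanishes at infinity. Its poles lie on the lines ${\rm Re}\,u=0$ and ${\rm Re}\,u=2y$, which its symmetry $u\to2y-u$ exchanges. Hence $R(u)=R_1(u)+R_1(2y-u)$, where $R_1(u)=\mathcal R[Q(2y-z)/(u-z)]$ is the sum of the principal parts on the first line. Put $u=y(1+bx)$ and integrate against $(1-x^2)^2$. The two terms contribute equally, which gives (3.1).

The integrand $I(t)$ of $\mathcal G_-$ is rational, is $O(t^{-6})$, and has no pole on $[1,\infty)$. A keyhole contour gives $\int_1^\infty I\,dt=-\sum{\rm Res}\,I(t)\ln(1-t)$. Since $Q$ is odd, $I$ is even. Pairing each pole $t=z/y-s$ with its mirror image $-t$ gives (3.2). ∎

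**Result 2.** *Let $W$ be piecewise linear with compact support and $m_0=0$. At its nodes $\xi_a$, let $W$ jump by $J_a$ and $W'$ by $K_a$. Then $Q$ is admissible. With $\xi_{ab}=\xi_a-\xi_b$,*

$$
Q(y)=\frac1{y^7}\sum_{a,b}\left[\frac{2y^2J_aJ_b}{(1-iy\xi_{ab})^3}+\frac{iy\,(K_aJ_b-J_aK_b)}{(1-iy\xi_{ab})^2}+\frac{K_aK_b}{1-iy\xi_{ab}}\right], \tag{3.3}
$$

$$
\mathcal R[\varphi]=720\,m_1^2\,\varphi(0)+\sum_{a\ne b}\Big[-J_aJ_b\,z^3\Big(\frac{\varphi}{z^5}\Big)''+i(K_aJ_b-J_aK_b)\,z^2\Big(\frac\varphi{z^6}\Big)'-K_aK_b\frac{\varphi}{z^6}\Big]_{z=-i/\xi_{ab}} . \tag{3.4}
$$

*Proof.* Two integrations by parts give

$$
\chi^2\hat W=\sum_ae^{i\chi\xi_a}(i\chi J_a-K_a). \tag{3.5}
$$

The factor $T^4$ in (2.5) cancels the denominator of $|\hat W|^2$ exactly, so $Q=y^{-7}\int e^{-T}|\chi^2\hat W|^2dT$ with $\chi=yT$. The integral $\int_0^\infty T^je^{-pT}dT=j!/p^{j+1}$ gives (3.3).

Exchanging $a$ and $b$ shows that $Q$ is real and odd. By (2.5) it has at most a simple pole at the origin, with residue $720m_1^2$. The other residues follow from $(1-iz\xi_{ab})^{-1}=-z_{ab}/(z-z_{ab})$, where $z_{ab}=-i/\xi_{ab}$. ∎

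Equations (2.9), (3.1), (3.3) and (3.4) give the long-lived spectrum as a finite sum of rational functions and logarithms. For a finite lifetime, Eq. (2.8) leaves a single integral. It includes the low-frequency $k^3$ and $k^1$ regimes of [4,5].

### 3.2 Error Bound

Physical waveforms are not exactly piecewise linear. We therefore need to know how the spectrum changes when $W$ is replaced by another waveform $V$.

**Result 3.** *Let $W$ and $V$ be nonzero, of compact support and of finite total variation. Suppose that the moments of order below $n$ vanish for both. Put $D=W-V$ and $\Sigma=W+V$. Then $|Q_W-Q_V|\le E$, where*

$$
E(y)=\min\left\{\frac{6\,\|D\|_\infty{\rm TV}(\Sigma)}{y^5},\;\;
\min_{0\le j\le n}\frac{(2j+4)!}{(j!)^2}\,\|\xi^jD\|_1\|\xi^j\Sigma\|_1\,y^{2j-3}\right\}. \tag{3.6}
$$

*If $\varepsilon=\sup_yE(y)/Q_V(y)<1$, then at every frequency and for every source lifetime*

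$$
(1-\varepsilon)^2\,\Omega_V\le\Omega_W\le(1+\varepsilon)^2\,\Omega_V . \tag{3.7}
$$

*Proof.* We have $|\hat W|^2-|\hat V|^2={\rm Re}(\hat D^*\hat\Sigma)$. For $j\le n$, Taylor's theorem gives $|\hat D|\le\chi^j\|\xi^jD\|_1/j!$, and likewise for $\Sigma$. Inserting this in (2.5) gives the second group of bounds.

For the first bound, use the double integral in (2.5) and integrate by parts in the argument of $\Sigma$:

$$
Q_W-Q_V=-\frac{6}{y^4}\int d\Sigma(\xi')\int d\xi\,D(\xi)\,{\rm Im}\,[1-iy(\xi'-\xi)]^{-4}.
$$

The function $-3\,{\rm Im}(1-iu)^{-4}$ is the derivative of $(1-3u^2)/(1+u^2)^3$. On $u\ge0$ this quotient falls from $1$ to $-1/4$ and then rises to $0$. Hence $\int_{-\infty}^\infty|{\rm Im}(1-iu)^{-4}|\,du=1$, and the bound follows.

Finally, (2.2) integrates a product of two factors of $Q$ against a nonnegative weight. This gives (3.7). ∎

For piecewise linear $V$, the number $\varepsilon$ is computed from norms of the profile and the rational function (3.3). The true spectrum is not needed. The last step of the proof also shows that any uniform relative bound on $Q$ passes to $\Omega$ in the same way.

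### 3.3 Weak Transitions

To first order in $\alpha$, the velocity is proportional to $c^2/\xi^2-1$ between $v_w$ and $c$, and vanishes elsewhere [1]. The linearized equations give $c^2\lambda'=\xi v'$. The jumps across the wall, outside minus inside, are

$$
[v]=v_w[\lambda]=\frac{\alpha v_w}{c^2-v_w^2}.
$$

On this profile both $(\xi\phi)'$ and $\xi\lambda$ are piecewise linear. Substitution in (2.4) gives the same three nodes for deflagrations and detonations:

| $\xi_a$ | $-v_w$ | $v_w$ | $c$ |
|---|---|---|---|
| $J_a/\alpha$ | $\dfrac{v_w}{c+v_w}$ | $\dfrac{v_w}{c-v_w}$ | $0$ |
| $K_a/\alpha$ | $-\dfrac{c+2v_w}{(c+v_w)^2}$ | $\dfrac{c-2v_w}{(c-v_w)^2}$ | $\dfrac{4v_w^3}{(c^2-v_w^2)^2}$ |

**Result 4.** *For the linearized profile, $Q=32\alpha^2v_w^6\,\mathcal Q$ exactly, where*

$$
\mathcal Q(y)=\frac{y\,(35+n_1y^2+n_2y^4+n_3y^6+n_4y^8)}{(1+4v_w^2y^2)^3\,[1+(v_w+c)^2y^2]^2\,[1+(v_w-c)^2y^2]^2}, \tag{3.8}
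$$

$$
\begin{aligned}
n_1&=140v_w^2+56c^2, & n_2&=183v_w^4+50v_w^2c^2+39c^4,\\
n_3&=86v_w^6+94v_w^4c^2+2v_w^2c^4+10c^6, & n_4&=8v_w^2(v_w^2+c^2)(v_w^2-c^2)^2 .
\end{aligned}
$$

*With $y=k/2c\beta$, the long-lived spectrum is*

$$
\boxed{\;\Omega=\frac{96}\pi\,c(1-c^2)^2\,\Gamma^2\alpha^4v_w^6\,\Upsilon\frac H\beta\;y^6\;{\rm Re}\sum_{\ell}\operatorname*{Res}_{z=i/\ell}\,\mathcal Q(z)\,\mathcal Q(2y-z)\,g\Big(\frac{z-y}{cy}\Big)\;} \tag{3.9}
$$

*where $\ell$ runs over the distinct values among $2v_w$, $v_w+c$ and $|v_w-c|$.*

*For the nonlinear bag-model profile at fixed $v_w\neq c$, with energy-conserving $\lambda$, Eq. (3.9) has relative error $O(\alpha)$ uniformly in $k$. The same holds for (2.8) evaluated with this $Q$, at any lifetime.*

*Proof.* Appendix A derives (3.8). Equation (3.9) follows from (2.9) and (3.1) on combining complex conjugate poles.

Let $W$ be the nonlinear waveform and $V$ the linear one. Appendix B shows that $\|W-V\|_\infty=O(\alpha^2)$ and ${\rm TV}(W)=O(\alpha)$. Both have $n=2$, so $E\le C\alpha^3\min(y,y^{-5})$. By (3.8), $Q_V\ge C'\alpha^2\min(y,y^{-5})$ with $C'>0$. Hence $\varepsilon=O(\alpha)$ in Result 3. ∎

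### 3.4 Transitions of Any Strength

**Result 5.** *Let $W$ satisfy (R), as it does for every bag-model deflagration, hybrid and detonation. The following hold uniformly in frequency and source lifetime, with constants depending only on $W$ and, in (ii), on $a$.*

*(i) There is an explicit piecewise linear $V_N$ with $O(N)$ nodes for which $\varepsilon=O(N^{-2})$ in (3.7).*

*(ii) There is an explicit admissible $Q_M$ whose spectrum has relative error $O(e^{-a\sqrt M})$ for every $a<\pi/4$. Its poles lie at fixed points that do not depend on the profile. Its coefficients are linear in the two limits (2.6) and in $2M+1$ values of the integral (2.5).*

*In both cases Result 1 gives the convolutions in closed form.*

*Proof of (i).* Cut each smooth piece of $W$ at its midpoint. On a half-piece of length $L$, place nodes at distances $d_j=L(j/N)^4$, $0\le j\le N$, from its outer end. Interpolate linearly, using one-sided limits at the jumps.

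On the first cell $|W'|\le Cd^{-1/2}$, so the error is $O(d_1^{1/2})=O(N^{-2})$. For $j\ge1$, the cell $[d_j,d_{j+1}]$ has length at most $32Lj^3/N^4$. The error on it is therefore at most

$$
\tfrac18\,(32Lj^3/N^4)^2\;Cd_j^{-3/2}=O(N^{-2}).
$$

Interpolation does not increase the total variation.

Next add a linear function, restricted to an interval containing the support, that restores the moments $m_0$ and $m_1$ of $W$. Its coefficients are $O(N^{-2})$. This defines $V_N$.

Equation (3.6) now gives $E\le CN^{-2}\min(y^{2n-3},y^{-5})$. By (2.7) this is $O(N^{-2})\,Q_W$. Thus $Q_{V_N}\ge Q_W/2$ for large $N$, and $\varepsilon=O(N^{-2})$. ∎

Part (ii) is proved in Appendix C.

## 4 Physical Behavior of the Spectrum and of the Fit

This section concerns the long-lived spectrum, with $c^2=1/3$.

**Breaks.** The poles of (3.3) lie at the inverse separations of the nodes. Since $W$ lives on both half-lines, these separations are the sums and differences of the characteristic radii. This accounts for the appearance of such sums and differences in the breaks identified in [13]. For a weak transition there are exactly three lengths, $2v_w$, $v_w+c$ and $|v_w-c|$, and Eq. (3.8) fixes how each enters.

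**Slopes.** By (2.6) and (2.9), $\Omega\propto k^{4n+1}$ at low frequency and $\Omega\propto k^{-3}$ at high frequency. Equation (3.8) also gives the intermediate slopes:

- For a thin shell and $1/c\ll y\ll1/|v_w-c|$, we have $\mathcal Q\propto y^{-3}$. This is the known $k^1$ range [1].
- For a slow wall and $1/c\ll y\ll1/v_w$, we have $\mathcal Q\simeq10/(c^2y)$, so $\Omega\propto k^5$.

Guo et al. report $\tilde a\approx4$, that is, a $k^5$ infrared slope, over much of their scans. There are thus two mechanisms that give this value. It is the asymptotic slope if $\lambda$ does not conserve energy, and it is an intermediate slope for slow walls. We cannot tell from [8] which mechanism dominates their fits.

**Accuracy of the fit.** The closed form also limits what any tuning of (2.3) can achieve.

**Result 6.** *Take $\lambda$ to conserve energy. Suppose that for every $(\alpha,v_w)$ the five parameters can be chosen so that $\Lambda^{-1}\le\Omega_{\rm fit}/\Omega\le\Lambda$ at all frequencies. Then $\Lambda>1.62$.*

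*Proof.* By Result 4, after increasing $\Lambda$ by an arbitrarily small amount, the hypothesis holds for the linearized spectrum at each $v_w\ne c$. Divide out the prefactor, put $u=2cy$, and let $v_w\to c$. By (3.8), the suitably normalized spectra converge pointwise to

$$
S(u)=u^9\big\langle(1-c^2x^2)\,\psi(u_+^2)\,\psi(u_-^2)\big\rangle,\qquad
\psi(p)=\frac{35+49p+17p^2+3p^3}{35(1+p)^5}.
$$

Here $u_\pm=u(1\pm cx)$, and the average has weight $(1-x^2)^2$ on $[-1,1]$, so $\langle x^2\rangle=1/7$. We have $S\sim a_0u^9$ at small $u$ and $S\sim b_0u$ at large $u$, with

$$
a_0=\frac{20}{21},\qquad b_0=\Big(\frac3{35}\Big)^2\big\langle(1-c^2x^2)^{-3}\big\rangle\ge\frac{9}{1225}\cdot\frac87 .
$$

Hence $a_0/b_0<114$.

The reciprocal of (2.3) is a sum of three powers with positive coefficients. A bounded ratio at both ends of the spectrum forces it to be $A_1u^{-9}+A_2u^{-m}+A_3u^3$ with $-3\le m\le9$. Evaluating at $u=1$ shows that the coefficients stay bounded as $v_w\to c$. Moreover $A_3\to0$, because the ultraviolet amplitude, proportional to $(\sum J_a^2)^2$, diverges.

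Along a subsequence, the limit $A_1u^{-9}+A_2u^{-m}$ therefore lies within a factor $\Lambda$ of $1/S$. The asymptotes of $S$ then force $m=1$, $A_1\le\Lambda/a_0$ and $A_2\le\Lambda/b_0$. Consequently, for every $u$,

$$
\Lambda^2\ge\frac{a_0u^9/S(u)}{1+a_0u^8/b_0}.
$$

Take $u=1/2$. Then $u_\pm^2<1$, and $\psi(p)\le(1+p)^{-3}$ for $p\le1$. Also $(1+u_+^2)(1+u_-^2)\ge(1+u^2)^2$ for $u\le1$. Thus $S\le a_0u^9(1+u^2)^{-6}$, and

$$
\Lambda^2\ge\frac{(5/4)^6}{1+114/256}>2.63 .
$$

Since $1.62^2<2.63$, the claim follows. ∎

The obstruction is that the first break of the true spectrum is broader than (2.3) allows once its slopes are fixed. The result concerns the whole frequency axis. It does not exclude a good fit over a limited band.

## 5 Conclusions

We have evaluated the lifetime average and the convolution of the sound shell model in closed form. For weak transitions, Eq. (3.9) gives the spectrum directly from the thermodynamic parameters. For stronger transitions, one solves the profile equation, forms $W$ from (2.4), and inserts the jumps of an interpolant into (3.3) and (3.4). Equation (3.7) then bounds the error at all frequencies. That error can be made arbitrarily small, which is not possible with the fit (2.3).

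The bounds measure the distance to the model of Section 2. That model assumes exponential nucleation and linear, Gaussian sound with a stationary correlator, and we say nothing about its agreement with nonlinear simulations. The $O(\alpha)$ estimate for (3.9) is not uniform as $v_w\to c$, where Result 5 should be used instead. We have not run numerical benchmarks, so we do not state how many nodes a given accuracy requires in practice. At $y\ll1$ the terms of the residue sum cancel strongly, and an implementation should use extended precision or a Taylor expansion there.

## Appendix A: The Rational Function for Weak Transitions

Let $h(u)=\sin u-u\cos u=-{\rm Re}[(u+i)e^{iu}]$ and $G(\chi)=\int_0^\chi e^{icu}h(v_wu)\,du$. Direct integration gives

$$
2G=\sum_\pm e^{i(c\pm v_w)\chi}\Big[\frac{i\chi v_w}{c\pm v_w}-\frac{2v_w\pm c}{(c\pm v_w)^2}\Big]+\frac{4v_w^3}{(c^2-v_w^2)^2}.
$$

Comparison with (3.5) and the table of Section 3.3 shows that $\chi^2\hat W=-2\alpha e^{ic\chi}G^*$. Put $\sigma=1/(v_wy)$ and $r=c^2/v_w^2$. Then $Q=4\alpha^2\mathcal M/(v_w^2y^7)$, where

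$$
\mathcal M=v_w^2\int_0^\infty e^{-T}|G(yT)|^2dT
=2\int_0^\infty dp\,e^{-\sigma p}\cos(\sqrt r\,p)\int_0^\infty du\,e^{-\sigma u}h(u)h(u+p).
$$

Let $\omega=\sigma-i$, $B=\omega^2+1$ and $Z=\omega^2+r$. The inner integral equals $\frac12{\rm Re}[e^{ip}(X+pY)]$, with

$$
X=-\frac{4(iB+4\omega)}{B^3},\qquad Y=-\frac4{B^2}.
$$

The outer integral then gives

$$
\mathcal M={\rm Re}\Big[\frac{X\omega}{Z}+\frac{Y(\omega^2-r)}{Z^2}\Big]
=-4\,{\rm Re}\Big[\frac{6+i\sigma}{B^2Z}-\frac4{B^3Z}-\frac{2r}{B^2Z^2}\Big].
$$

With $S=\sigma^2$ we have $|B|^2=S(S+4)$ and $\Delta\equiv|Z|^2=S^2+2(1+r)S+(1-r)^2$. Over a common denominator, $\mathcal M=8\mathcal N/[S(S+4)^3\Delta^2]$, where

$$
\begin{aligned}
\mathcal N&=\Delta\,[35S^2+10(r+7)S+8(r+1)]-8rS(S+4)(3S+2r-6)\\
&=35S^4+(140+56r)S^3+(183+50r+39r^2)S^2\\
&\quad+(86+94r+2r^2+10r^3)S+8(1+r)(1-r)^2 .
\end{aligned}
$$

Restoring $y$ gives (3.8).

As a check, the limits of (3.8) are $Q\sim1120\,\alpha^2v_w^6y$ and $y^5Q\to4\alpha^2v_w^2(c^2+v_w^2)/(c^2-v_w^2)^2$. These agree with (2.6) for $m_2=\alpha v_w^3/3$ and the tabulated jumps.

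## Appendix B: Properties of the Fluid Profiles

We use the standard classification of bag-model flows [2,15]. Each flow consists of constant states and at most two waves, bounded by the wall, a shock or a sonic point. On a wave, $v$ and the enthalpy $w$ are monotone and obey

$$
2v\frac{d\xi}{dv}=U(\xi,v)\equiv\xi\gamma^2(1-\xi v)\Big(\frac{\mu^2}{c^2}-1\Big),\qquad
\frac{d\ln w}{dv}=\Big(1+\frac1{c^2}\Big)\gamma^2\mu,
$$

where $\mu=(\xi-v)/(1-\xi v)$ and $\gamma^2=1/(1-v^2)$. In terms of $\zeta=c^2/\xi^2-1$, the first equation reads

$$
v\frac{d\zeta}{dv}=\zeta+v\,\Xi(\xi,v),\qquad \Xi\ \text{smooth},\qquad \Xi(c,0)=\frac{2(1-c^2)}c . \tag{B.1}
$$

**Property (R).** If $v$ were continuous at the wall, the junction conditions would make the enthalpy and pressure continuous too. A nonzero bag constant forbids this, so $W$ has a jump.

On each wave the solution is analytic up to the endpoints, except where $\mu=c$. This happens at two kinds of point.

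1. *The wall of a hybrid or a Jouguet detonation.* Here $d\xi/dv=0$ and $d^2\xi/dv^2=\partial_vU/(2v)\ne0$. So $v$ is an analytic function of $\sqrt d$, which gives $v'=O(d^{-1/2})$ and $v''=O(d^{-3/2})$.
2. *The tail $(\xi,v)=(c,0)$ of a rarefaction wave.* Equation (B.1) gives $d(\zeta/v)/dv=\Xi/v$, so $|\zeta/v|\to\infty$. Hence $v=o(d)$ and $U\sim2d$. From $v'=2v/U$ we get $v'=o(1)$ and $v''=O(1/d)$.

Within each phase $\lambda$ is a smooth function of $w$ and $v$. The enthalpy equation then gives $\lambda''=O(|v''|+|v'|^2+|v'|)$. This proves (R).

**The weak limit.** Fix $v_w\ne c$. For small $\alpha$ the flow is a subsonic deflagration or a detonation. Let $v_0$ be the maximum fluid speed, attained at the wall. The wall-frame speeds $v_\pm$ obey

$$
\alpha_+=\frac{(v_--v_+)(1-3v_+v_-)}{3v_-(1-v_+^2)},
$$

where $\alpha_+\le\alpha$ is the strength evaluated just ahead of the wall. One of $v_\pm$ equals $v_w$, so $v_0=\alpha_+v_w/|c^2-v_w^2|+O(\alpha_+^2)$. The enthalpy changes by a fraction $O(v_0)$ along the wave and across any shock. Hence $\alpha_+=\alpha+O(\alpha^2)$, and the jumps at the wall equal the linear ones up to $O(\alpha^2)$.

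Let $\zeta_w\neq0$ be the value of $\zeta$ at the wall. Integrating (B.1) from the wall gives

$$
\zeta=\zeta_w\frac v{v_0}+O\Big(v\ln\frac{v_0}v\Big)=\zeta_w\frac{v}{v_0}+O(v_0).
$$

Therefore $v=v_0\zeta/\zeta_w+O(\alpha^2)$ uniformly on the wave.

For a deflagration, the shock condition $\mu\xi=c^2$ places the shock at $\xi=c+O(\alpha)$. There $\zeta=O(\alpha)$. So the shock, and the part of the wave beyond $c$, have amplitude $O(\alpha^2)$.

The enthalpy equation is $d\ln w=(1+c^{-2})[\xi+O(\alpha)]\,dv$. Since $\int\xi\,dv=[\xi v]-\int v\,d\xi$, the profile $\lambda$ also equals its linear form up to a uniform $O(\alpha^2)$. Hence $\|W-V\|_\infty=O(\alpha^2)$. Monotonicity of $v$ and $w$ on the wave gives ${\rm TV}(W)=O(\alpha)$.

## Appendix C: The Rapidly Convergent Formula

We adapt the rational interpolation method of Newman [16] and Stenger [17]. With $\eta=y^2$, define

$$
\Phi(\eta)=y^{3-2n}(1+\eta)^{n+1}Q(y).
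$$

The limits $\Phi_0=\Phi(0)$ and $\Phi_\infty=\Phi(\infty)$ are the coefficients in (2.6). By (2.7), $\Phi$ has a positive lower bound on $\eta>0$.

**Analyticity and decay.** In (2.5), write the real part as the mean of the two conjugate kernels. This continues $Q$ analytically to ${\rm Re}\,y>0$, and as an odd function to a punctured disc around the origin. So $\Phi$ is analytic on ${\rm Re}\,\eta\ge0$, including $\eta=0$.

Property (R) implies that the Fourier transform of the regular part of $W'$ is $O(\chi^{-1/2})$. To see this, bound the contribution of $d<1/\chi$ directly and integrate the rest by parts. Therefore

$$
|\chi\hat W|^2=\Big|\sum_aJ_ae^{i\chi\xi_a}\Big|^2+O(\chi^{-1/2}).
$$

Insert this in $y^5Q=y^{-3}\int_0^\infty e^{-\chi/y}\chi^2|\chi\hat W|^2d\chi$. For $|\arg y|\le\pi/4$, the terms with $a\ne b$ are $O(|y|^{-3})$ and the remainder is $O(|y|^{-1/2})$. It follows that

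$$
\Theta(\eta)=\frac{(1+\eta)\Phi(\eta)-\Phi_0-\Phi_\infty\eta}{\eta}
$$

is analytic on ${\rm Re}\,\eta\ge0$ and satisfies $|\Theta|\le C|\eta|^{-1/4}$ there.

**The approximant.** Take $\delta=\pi/\sqrt M$ and nodes $\eta_j=e^{j\delta}$ for $|j|\le M$. Define

$$
\Pi(\eta)=\prod_j\frac{\eta-\eta_j}{\eta+\eta_j},\qquad
\Theta_M(\eta)=\sum_j\frac{\Theta(\eta_j)\,\Pi(\eta)}{\Pi'(\eta_j)(\eta-\eta_j)},
$$

$$
Q_M(y)=y^{2n-3}\,\frac{\Phi_0+\Phi_\infty y^2+y^2\Theta_M(y^2)}{(1+y^2)^{n+2}} .
$$

This function is admissible. Its poles lie at $\pm i\sqrt{\eta_j}$ and, if $n=1$, at the origin.

**The error.** Cauchy's theorem in the right half-plane gives

$$
\Theta(\eta)-\Theta_M(\eta)=\frac{\Pi(\eta)}{2\pi i}\int_{i\infty}^{-i\infty}\frac{\Theta(z)\,dz}{\Pi(z)(z-\eta)} .
$$

On the imaginary axis $|\Pi|=1$. For $\eta>0$ the right side is therefore at most $C|\Pi(\eta)|\eta^{-1/4}$ in modulus. Using the lower bound on $\Phi$,

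$$
\Big|\frac{Q_M}{Q}-1\Big|\le C\,|\Pi(\eta)|\,\min(\eta^{3/4},\eta^{-1/4}),
\qquad
|\Pi(\eta)|=\prod_j\tanh\frac{|\ln\eta-j\delta|}2\le1 .
$$

If $|\ln\eta|>M\delta$, this is at most $Ce^{-\pi\sqrt M/4}$.

Otherwise, at least $M$ of the points $j\delta$ lie on one side of $\ln\eta$, and the $i$-th nearest of them is within $i\delta$. Since $\int_0^\infty\ln\tanh(u/2)\,du=-\pi^2/4$,

$$
\ln|\Pi|\le\sum_{i=1}^M\ln\tanh\frac{i\delta}2=-\frac{\pi^2/4+o(1)}\delta=-\Big(\frac\pi4+o(1)\Big)\sqrt M .
$$

Hence $\sup_y|Q_M/Q-1|=O(e^{-a\sqrt M})$ for every $a<\pi/4$. Positivity of the weight in (2.2) carries this bound to $\Omega$, which proves Result 5(ii). ∎
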